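\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Orb}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Bernoulli shifts in the space of marked groups\\ via classical small cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin proved that, for all $n\ge 2$, the Bernoulli shift of $\Out(F_n)$ embeds equivariantly in the space of $n$-generated marked groups. His argument rests on acylindrical hyperbolicity of $\Aut(F_n)$ and on group theoretic Dehn filling. We give a short elementary proof. It uses an explicit word whose conjugacy class has trivial stabilizer in $\Out(F_n)$ and whose entire $\Aut(F_n)$-orbit satisfies the classical $C'(1/6)$ condition.
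\end{abstract}

\section{Introduction}

Fix an integer $n\ge 2$ and a basis $X=\{x_1,\ldots,x_n\}$ of the free group $F_n$. A group with a chosen generating $n$-tuple is called an \emph{$n$-generated marked group}. It is determined by the relations between its generators, that is, by a normal subgroup of $F_n$. Accordingly, we regard Grigorchuk's space of marked groups $\G_n$ \cite{Gri} as the set of normal subgroups of $F_n$, with the topology inherited from the product $2^{F_n}$. The rule $N\mapsto\phi(N)$ defines an action of $\Aut(F_n)$ on $\G_n$, which factors through $\Out(F_n)$.

Grigorchuk asked whether this action preserves a non-atomic ergodic probability measure. Osin answered the question by finding a copy of the Bernoulli shift inside $\G_n$. In the statement below, $2^{\Out(F_n)}$ is the space of subsets of $\Out(F_n)$, with the product topology and the action by left translations.

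\begin{thm}[{Osin \cite[Theorem 1.4]{Osi}}]\label{main}
For each $n\ge 2$, the space $2^{\Out(F_n)}$ admits an injective, continuous, $\Out(F_n)$-equivariant map to $\G_n$.
\end{thm}

\begin{cor}[{Osin \cite[Corollaries 1.5 and 1.6]{Osi}}]\label{Cor}
Let $n\ge 2$.
\begin{enumerate}
\item[(a)] The action of $\Out(F_n)$ on $\G_n$ preserves $2^{\aleph_0}$ distinct non-atomic mixing probability measures.
\item[(b)] Some non-empty, closed, $\Out(F_n)$-invariant subset of $\G_n$ carries no invariant probability measure.
\end{enumerate}
\end{cor}

In \cite{Osi}, Theorem \ref{main} is deduced from a general result on normal subgroups of acylindrically hyperbolic groups, which we neither use nor reprove. That result depends on the structure of Dehn filling kernels \cite{CIOS,Sun}. To apply it, one needs the theorem of Genevois and Horbez \cite{GH} that $\Aut(F_n)$ is acylindrically hyperbolic, whose proof involves projection complexes and limiting actions on real trees.

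The purpose of this note is to prove Theorem \ref{main} without these tools. Beyond basic facts about free groups and graphs, we use only Greendlinger's lemma and the action of $\Aut(F_n)$ on the boundary of $F_n$. The main step is the following.

\begin{thm}\label{Thm:r}
For each $n\ge 2$, there is a non-trivial element $r\in F_n$ with the following properties.
\begin{enumerate}
\item[(a)] If $\phi\in\Aut(F_n)$ and $\phi(r)$ is conjugate to $r$ or $r^{-1}$, then $\phi$ is inner.
\item[(b)] The set of all cyclically reduced words of the form $\phi(r)^{\pm1}$, where $\phi\in \Aut(F_n)$, satisfies $C'(1/6)$.
\end{enumerate}
\end{thm}

The embedding in Theorem \ref{main} is then given by the formula
$$
S\;\longmapsto\; \big\langle X \;\big|\; \phi(r)=1 \text{ whenever } [\phi]\in S\big\rangle ,
$$
where $[\phi]$ is the outer class of $\phi$. The element $r$ is explicit. For $F_2=\langle a,b\rangle$, one can take
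$$
r=\big((a^2b^2a^{-2}b^{-2}ab^{-1}a^{-1}b)^3a^3b^4\big)^{288}.
$$

Part (b) of Theorem \ref{Thm:r} appears to be new, but the argument owes several ideas to earlier work. The use of automorphic images of a high power of one element comes from \cite{Osi}. Lemma \ref{Lem:key} below is an explicit counterpart of the ``persistence of long intersections'' that Genevois and Horbez \cite{GH} obtain by a limiting argument. Its proof is a variation on Whitehead's cut vertex lemma \cite{Whi}, phrased in terms of crossing half-spaces as in Guirardel's work \cite{Gui}. Bestvina, Bridson, and Wade \cite[Section 3]{BBW} have used Whitehead's lemma in a related way, to bound the overlap of an axis with the subtree of a free factor. Elements satisfying (a) are not new: Kapovich, Schupp, and Shpilrain \cite{KSS} showed that they are generic, using equidistribution of two-letter subwords. We prove (a) for our word directly, by adapting the minimal cut argument of Cashen and Macura \cite{CM}.

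Section \ref{Sec:Pre} contains the background on small cancellation and on the boundary of $F_n$. The results stated above are proved in Section \ref{Sec:Pf}.

\section{Preliminaries}\label{Sec:Pre}

\paragraph{2.1. Small cancellation.}
We identify elements of $F_n$ with reduced words in $X^{\pm1}$ and write $|g|$ for the length of $g$. A set $\R$ of non-empty cyclically reduced words is \emph{symmetrized} if it is closed under inversion and cyclic shifts. Such a set satisfies $C'(1/6)$ if every common prefix of two distinct words $s,t\in\R$ has length less than $|s|/6$.

\begin{lem}[{Greendlinger; see \cite[Theorem V.4.4]{LS}}]\label{Lem:Gr}
Let $\R$ be a symmetrized set satisfying $C'(1/6)$. Every non-trivial element of the normal closure of $\R$ has a subword $p$ that is a prefix of some $s\in\R$ with $|p|>|s|/2$.
\end{lem}

The following consequence is standard.

\begin{lem}\label{Lem:emb}
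Suppose that a symmetrized $C'(1/6)$ set is partitioned into non-empty symmetrized subsets $\R_j$, $j\in J$. For $S\subseteq J$, let $N_S$ be the normal closure of $\R_S=\bigcup_{j\in S}\R_j$. Then $S\mapsto N_S$ is an injective continuous map $2^J\to\G_n$.
\end{lem}

\begin{proof}
Suppose that $t\in \R_j\cap N_S$. By Lemma \ref{Lem:Gr}, a cyclic shift of $t$ begins with a prefix of some $s\in\R_S$ of length greater than $|s|/2$. This shift equals $s$ by $C'(1/6)$, so $j\in S$. Thus $S=\{j\in J\mid \R_j\subseteq N_S\}$, and the map is injective.

Given $m\ge 1$, let $J_m$ be the finite set of all $j$ such that $\R_j$ contains a word of length less than $2m$. Let $g\in N_S$ and $0<|g|\le m$. By Lemma \ref{Lem:Gr}, $g$ has a subword $p$ such that some word $pq$ with $|q|<|p|$ belongs to $\R_S$, and hence to $\R_{S\cap J_m}$. Replacing $p$ with $q^{-1}$ shortens $g$, so induction on length gives $g\in N_{S\cap J_m}$. Therefore, the set of elements of $N_S$ of length at most $m$ depends only on $S\cap J_m$. This proves continuity.
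\end{proof}

\paragraph{2.2. The boundary of a free group.}
Let $T$ be the Cayley tree of $F_n$ with respect to $X$. All edges, paths, and lines in $T$ are oriented, and $\bar e$ denotes the reverse of an edge $e$. The boundary $\partial T$ is the Cantor set of ends of $T$, which we identify with infinite reduced words. For $C\subseteq\partial T$, we write $C^c=\partial T\setminus C$.

The \emph{shadow} $[e]$ of an edge $e$ is the set of ends of reduced rays that begin with $e$. Shadows are clopen and form a base of the topology. We have $[\bar e]=[e]^c$ and $g[e]=[ge]$ for all $g\in F_n$. Moreover, $[f]\subseteq[e]$ if and only if some reduced path begins with $e$ and ends with $f$. In particular, distinct edges have distinct shadows, and $F_n$ acts freely on the set of shadows.

The \emph{axis} of a non-trivial element $g\in F_n$ is the line from $g^{-\infty}$ to $g^{+\infty}$, where $g^{\pm\infty}=\lim_{i\to\infty}g^{\pm i}$. It passes through $1$ exactly when $g$ is cyclically reduced, and in this case $g$ translates it by $|g|$. We say that a set $C\subseteq \partial T$ \emph{cuts} $g$ if
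$$
g^{+\infty}\in C\quad\text{and}\quad g^{-\infty}\notin C.
$$
Thus $[e]$ cuts $g$ if and only if $e$ is an edge of the oriented axis of $g$.

Automorphisms of $F_n$ are bi-Lipschitz in the word metric, so the action of $\Aut(F_n)$ on $F_n$ extends continuously to an action on $\partial T$ by homeomorphisms (see \cite[Theorem III.H.3.9]{BH}). By continuity, $\phi(g\xi)=\phi(g)\phi(\xi)$ for all $\xi\in\partial T$, and $\phi(g^{\pm\infty})=\phi(g)^{\pm\infty}$. Hence $C$ cuts $g$ if and only if $\phi(C)$ cuts $\phi(g)$.

\paragraph{2.3. Half-spaces and forks.}
Two sets $C,D\subseteq\partial T$ \emph{cross} if each of $C$ and $C^c$ meets each of $D$ and $D^c$.

\begin{defn}
A \emph{half-space} is the image of a shadow under an automorphism of $F_n$. A \emph{fork} of a set $C\subseteq\partial T$ is a reduced two-edge path $ef$ such that $[\bar e]\subseteq C^c$ and $[f]\subseteq C$.
\end{defn}

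\begin{lem}\label{Lem:cross}
If $C$ is a half-space and $g\in F_n$, then $C$ and $gC$ do not cross.
\end{lem}

\begin{proof}
Two shadows never cross, since edges pointing away from each other have disjoint shadows. If $C=\phi(E)$ for a shadow $E$, then $C$ and $gC$ are the images under $\phi$ of the shadows $E$ and $\phi^{-1}(g)E$.
\end{proof}

\begin{lem}\label{Lem:fork}
Every non-empty, proper, clopen subset $C\subset\partial T$ has a fork. If $C$ is not a shadow, then it has $2n$ forks, no two of which lie on the same oriented line.
\end{lem}

\begin{proof}
Any reduced path $ef$ is a fork of $[f]$, so assume that $C$ is not a shadow. The shadows of the edges leaving a non-empty finite subtree $K$ of $T$ partition $\partial T$. If $K$ is a large enough ball, then by compactness each of these shadows lies in $C$ or in $C^c$. Choose a minimal $K$ with this property. Call an edge leaving $K$ \emph{black} if its shadow lies in $C$, and \emph{white} otherwise. A white edge $e$ and a black edge $f$ with the same origin give a fork $\bar ef$.

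If $K$ is a single vertex, the number $j$ of black edges satisfies $2\le j\le 2n-2$, because $C$ is non-empty, proper, and not a shadow. We obtain $j(2n-j)\ge 4n-4$ forks. Otherwise, $K$ has at least two leaves. At each leaf, both colors occur among the $2n-1$ edges leaving $K$, or else the leaf could be removed. So each leaf gives at least $2n-2$ forks.

In both cases we have at least $4n-4\ge 2n$ forks. An oriented line enters and leaves $K$ at most once, so it contains at most one of them.
\end{proof}

\section{Proofs of the main results}\label{Sec:Pf}

\paragraph{3.1. A word with trivial stabilizer.}
Consider the directed graph with vertex set $X^{\pm1}$ and an arrow $x\to y$ whenever $y\ne x^{-1}$, loops included. It is connected since $n\ge 2$, and all in-degrees and out-degrees equal $2n-1$. Hence it has an Euler circuit. Reading the vertices of this circuit, starting just after the arrow $x_2\to x_1$, gives a word $z$ that begins with $x_1$ and ends with $x_2$. As a cyclic word, $z$ is reduced and contains every reduced two-letter word exactly once. We put
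$$
w=z^3x_1^3x_2^4 .
$$
This word is cyclically reduced and has the following properties, where a \emph{syllable} is a maximal run of equal letters.
\begin{enumerate}
\item[(W1)] Every reduced two-letter word occurs in $w$ at least three times. Indeed, this already holds for the prefix $z^3x_1$.
\item[(W2)] For each $x\in X$, the letters $x$ and $x^{-1}$ together occur in $w$ at most $6(2n-1)+4<12n$ times.
\item[(W3)] The terminal blocks $x_1^3$ and $x_2^4$ are syllables of the cyclic word $w$, and all its other syllables have length at most $2$.
\end{enumerate}
By (W3), $w$ is not a proper power, and the $2|w|$ cyclic shifts of $w$ and $w^{-1}$ are pairwise distinct.

\begin{lem}\label{Lem:rigid}
If $\phi\in\Aut(F_n)$ and $\phi(w)$ is conjugate to $w$ or $w^{-1}$, then $\phi$ is inner.
\end{lem}

\begin{proof}
Let $\W$ be the set of all conjugates of $w$ and $w^{-1}$. For a non-empty, proper, clopen set $C\subset\partial T$, let $c(C)\le\infty$ be the number of elements of $\W$ cut by $C$. We claim that
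\begin{equation}\label{Eq:c}
C \text{ is a shadow}\quad\Longleftrightarrow\quad c(C)<12n.
\end{equation}

Let $p$ be a reduced path of length $1$ or $2$ with label $s$. The number of elements of $\W$ whose oriented axes contain $p$ equals the total number of occurrences of $s$ and $s^{-1}$ in the cyclic word $w$. Indeed, we may translate $p$ so that it starts at $1$, and then these elements are the cyclic shifts of $w^{\pm1}$ that begin with $s$. By (W2), it follows that $c(C)<12n$ if $C$ is a shadow. If $C$ is not a shadow, take the $2n$ forks given by Lemma \ref{Lem:fork}. By (W1), each of them lies on the axes of at least $6$ elements of $\W$. All these elements are cut by $C$ and none is counted twice, so $c(C)\ge 12n$. This proves (\ref{Eq:c}).

Since $\phi$ permutes $\W$, we have $c(\phi(C))=c(C)$ for all $C$. By (\ref{Eq:c}), there is a permutation $\theta$ of the edges of $T$ such that $\phi([e])=[\theta(e)]$. It commutes with reversal of edges. Further, distinct edges $e,f$ have the same origin if and only if $[f]$ is maximal among the shadows properly contained in $[e]^c$, and this condition is preserved by $\phi^{\pm1}$. Therefore, $\theta$ is an automorphism of the tree $T$.

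We have $\theta(ge)=\phi(g)\theta(e)$ for every edge $e$ and every $g\in F_n$. So $\theta$ sends each vertex $g$ to $\phi(g)h$, where $h=\theta(1)$. For $x\in X$, the vertices $h$ and $\phi(x)h$ are thus adjacent, which means that $h^{-1}\phi(x)h\in X^{\pm1}$. After composing $\phi$ with an inner automorphism, we may assume that it permutes $X^{\pm1}$.

Now $\phi(w)$ is cyclically reduced, so it is a cyclic shift of $w$ or $w^{-1}$. It ends with a syllable of length $3$ followed by a syllable of length $4$. By (W3), the only such shift is $w$ itself. Hence $\phi$ fixes every letter of $w$, and $\phi$ is the identity.
\end{proof}

\paragraph{3.2. Small cancellation for the orbit.}
Let $L=|w|$ and
$$
\Orb=\{\phi(w)^{\pm1}\mid\phi\in\Aut(F_n)\}.
$$
The next lemma compares half-spaces that may come from unrelated automorphisms. The point is that the exponent $4$ does not depend on these automorphisms.

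\begin{lem}\label{Lem:key}
If half-spaces $C$ and $D$ both cut an element $u\in\Orb$, then $u^4C\subseteq u^iD\subseteq C$ for some $i\in\ZZ$.
\end{lem}

\begin{proof}
The statement is invariant under $\Aut(F_n)$, so we may assume that $u=w^{\pm1}$. For $j\in\ZZ$, let $H_j=u^jH_0$ be the shadow of the edge of the axis of $u$ that starts at the vertex $u^j$. These sets decrease as $j$ grows. Their union is $\partial T\setminus\{u^{-\infty}\}$ and their intersection is $\{u^{+\infty}\}$. Since $C$ is compact, avoids $u^{-\infty}$, and has more than one point, there is a largest $j$ such that $C\subseteq H_j$. We claim that
\begin{equation}\label{Eq:H}
H_{j+2}\subseteq C\subseteq H_j .
\end{equation}

Suppose that the first inclusion fails. Then $H_{j+2}$ meets $C^c$, and it also meets $C$, at $u^{+\infty}$. Likewise, $H_{j+1}^c$ meets $C$ by the maximality of $j$, and it meets $C^c$ at $u^{-\infty}$. By Lemma \ref{Lem:fork}, $C$ has a fork $ef$. The segment of the axis from $u^{j+1}$ to $u^{j+2}$ is labeled by $u$, so by (W1) it contains a translate $g(ef)$ for some $g\in F_n$. Then
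$$
H_{j+1}^c\subseteq g[\bar e]\subseteq gC^c\qquad\text{and}\qquad H_{j+2}\subseteq g[f]\subseteq gC.
$$
Thus each of $gC^c$ and $gC$ meets both $C$ and $C^c$. This contradicts Lemma \ref{Lem:cross} and proves (\ref{Eq:H}).

The same argument applies to $D$, so $H_{j+4}\subseteq u^iD\subseteq H_{j+2}$ for some $i\in\ZZ$. Together with (\ref{Eq:H}), this gives $u^4C\subseteq H_{j+4}\subseteq u^iD\subseteq H_{j+2}\subseteq C$.
\end{proof}

\begin{lem}\label{Lem:piece}
Let $u,v\in\Orb$ be cyclically reduced. If the infinite word $v^{+\infty}=vvv\cdots$ begins with $u^{L+5}$, then $u=v$.
\end{lem}

\begin{proof}
The words $u$ and $v$ have the same first letter. Let $C$ be the shadow consisting of all infinite words that begin with this letter. As $u$ and $v$ are cyclically reduced, $C$ cuts both of them, and $uC\subseteq C$. By assumption, $v^{+\infty}\in u^{L+4}C$.

Choose $\psi\in\Aut(F_n)$ such that $\psi(v)=w^{\pm1}$, and a shadow $E$ that cuts $\psi(u)$. The half-space $D=\psi^{-1}(E)$ cuts $u$. By Lemma \ref{Lem:key}, after translating $E$ by a power of $\psi(u)$, we may assume that $u^4C\subseteq D\subseteq C$. Then
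$$
u^{L+4}C\subseteq u^jD\subseteq C\qquad\text{for } j=0,\ldots,L,
$$
so each of these sets $u^jD$ cuts $v$. Applying $\psi$, we see that the $L+1$ shadows $\psi(u)^jE$ cut $\psi(v)=w^{\pm1}$.

The edges of the oriented axis of $\psi(v)$ form only $L$ orbits under $\langle \psi(v)\rangle$. Hence $\psi(u)^iE=\psi(v)^m\psi(u)^jE$ for some $i>j$ and $m\in\ZZ$. Since $F_n$ acts freely on shadows, we obtain $u^{i-j}=v^m$. Comparing first letters shows that $m>0$. Neither $u$ nor $v$ is a proper power, so $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:r}]
Let $k=6(L+5)$ and $r=w^k$. Roots in $F_n$ are unique, so (a) follows from Lemma \ref{Lem:rigid}. The set in (b) is symmetrized and consists of the words $u^k$, where $u\in\Orb$ is cyclically reduced. If two such words $u^k$ and $v^k$ have a common prefix of length at least $|u^k|/6$, then $v^{+\infty}$ begins with $u^{L+5}$. By Lemma \ref{Lem:piece}, they coincide.
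\end{proof}

\paragraph{3.3. The embedding and invariant measures.}
It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
Let $r$ be as in Theorem \ref{Thm:r}. For $\alpha=[\phi]\in\Out(F_n)$, let $\R_\alpha$ be the set of cyclically reduced conjugates of $\phi(r)^{\pm1}$. This set depends only on $\alpha$, and it is non-empty and symmetrized. The sets $\R_\alpha$ are pairwise disjoint by Theorem \ref{Thm:r}(a), and their union satisfies $C'(1/6)$ by Theorem \ref{Thm:r}(b). Therefore, Lemma \ref{Lem:emb} gives an injective continuous map $2^{\Out(F_n)}\to\G_n$ that sends $S$ to the normal closure $N_S$ of $\{\phi(r)\mid[\phi]\in S\}$. For any $\psi\in\Aut(F_n)$, the subgroup $\psi(N_S)$ is the normal closure of $\{\psi\phi(r)\mid[\phi]\in S\}$. So $\psi(N_S)=N_{[\psi]S}$, and the map is equivariant.
\end{proof}

For completeness, we recall how the corollary is derived in \cite{Osi}.

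\begin{proof}[Proof of Corollary \ref{Cor}]
By compactness, the map in Theorem \ref{main} is an equivariant homeomorphism onto a closed invariant subset of $\G_n$. So it suffices to verify both statements for $2^{\Out(F_n)}$. The group $\Out(F_n)$ is countable and surjects onto $GL(n,\ZZ)$; in particular, it is infinite and non-amenable. For (a), take the Bernoulli measures with parameters $p\in(0,1)$, which are distinct, invariant, non-atomic, and mixing. For (b), use \cite[Theorem 1.2.2]{FKSV}: if $G$ is a countable non-amenable group, then some non-empty, closed, invariant subset of $2^G$ has no invariant probability measure.
\end{proof}

\end{document}
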